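# Finite covers compute Bieri–Neumann–Strebel–Renz invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu bounded the BNSR invariants of a space from above by means of its homology jump loci. We prove that the tropical form of their bound, applied to all finite covers, is an equality in the top degree for every finite complex with virtually RFRS fundamental group. This holds in all dimensions, over $\mathbb Z$ and over every field. We also give a bound for arbitrary spaces that is strictly stronger than the twisted tropical bounds and is exact for virtually polycyclic groups. Finally, we show that finite covers detect algebraic fibrations of all residually finite groups of positive deficiency.

## 1. Introduction

Let $X$ be a connected CW complex with finite $q$-skeleton, $q\ge1$. Let $G=\pi_1X$ and let $\chi\colon G\to\mathbb R$ be a homomorphism. All absolute values are non-archimedean. For a ring $K$ that is complete for an absolute value, put
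$$K\langle G\rangle=K\langle G\rangle_\chi=\Big\{\sum a_gg:\ |a_g|e^{-\chi(g)}\to0\Big\},\qquad \Big\|\sum a_gg\Big\|=\sup_g|a_g|e^{-\chi(g)}.$$
Let $R$ be $\mathbb Z$ or a field, with the trivial absolute value. Then $R\langle G\rangle$ is the Novikov–Sikorav ring, written $\widehat{RG}_{-\chi}$ in the convention of [PS]. The BNSR invariants are
$$\Sigma^q(X,R)=\{\chi\ne0: H_{\le q}(X;R\langle G\rangle_\chi)=0\}.$$

Put $\Gamma=\chi(G)$. For a ring $B$, let $B((\Gamma))$ be the ring of series $\sum_{\gamma\in\Gamma} b_\gamma T^\gamma$ with finitely many terms below each bound. A map $\mathbb ZG\to B$ gives a map $\mathbb ZG\to B((\Gamma))$, $g\mapsto gT^{\chi(g)}$.

### Previous results

The main theorem of Papadima and Suciu [PS] is the inclusion
$$\Sigma^q(X,\mathbb Z)\subseteq \tau_1^{\mathbb R}\big(\mathcal V^{\le q}(X)\big)^c.\tag{1}$$
Here $\mathcal V^{\le q}$ is the jump locus of rank one complex local systems, and $\tau_1^{\mathbb R}$ is its real exponential tangent cone.

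Suciu [S1] replaced $\tau_1^{\mathbb R}$ by the tropicalization, and Liu and Liu [LL] by the tropicalization over $\mathbb Z$. Liu and Suciu [LS] allowed twisting by bounded finite-dimensional representations. Bounds from finite covers also appear in [S2, §6.4]. We use two such bounds.

* $\mathcal T^q(X,R)$ is the set of $\chi\neq0$ such that $H_{\le q}(Y;\mathbb K_\rho)=0$ for every finite connected cover $Y\to X$, every valued field $\mathbb K$ that is an $R$-algebra with $|R|\le1$, and every $\rho\colon\pi_1Y\to\mathbb K^\times$ with $|\rho|=e^{-\chi}$. By [BG, LL], this says that the pullback of $\chi$ avoids the tropicalized jump locus, over $R$, of every $Y$.
* $\mathcal N^q(X)$ is the set of $\chi\ne0$ such that the classical Novikov homology $H_{\le q}(Y;\mathbb Z((\Gamma)))$ vanishes for every finite cover $Y$.

One has $\Sigma^q(X,R)\subseteq\mathcal T^q(X,R)$ and $\mathcal T^q(X,\mathbb Z)\subseteq\mathcal N^q(X)$; see §2. By [PS, §§8–9], $\mathcal N^q(X)$ lies in the right side of (1).

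For $q=1$, bounds of this kind are known to be exact for metabelian groups [BG], Kähler groups [De, S1], quasi-projective groups [Ro] and 3-manifold groups [FV, LS]. In higher degrees they are known to be exact in special families, such as nilpotent and right-angled Artin groups [PS]. Liu and Suciu ask for which other spaces and degrees such bounds are exact.

There are two further related results. Hughes and Kielak [HK] detect fibring by twisted Alexander polynomials for LERF groups and for products of limit groups. Sikorav [Si] detects Novikov invertibility of a single square matrix in finite quotients, for virtually residually torsion-free nilpotent groups.

### New results

The RFRS condition is recalled in §3. Every virtually special group is virtually RFRS [Ag, HW].

**Theorem A.** *Let $X$ be a finite connected complex with virtually RFRS fundamental group, and let $R$ be $\mathbb Z$ or a field. Then*
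$$\Sigma^q(X,R)=\mathcal T^q(X,R)\qquad\text{for all }q\ge\dim X.$$
*If $X$ has Euler characteristic zero, this also holds for $q=\dim X-1$.*

For aspherical $X$, this and [BR] determine which maps $G\to\mathbb Z$ have kernel of type FP. It also gives converses to the two original bounds of [PS].

**Corollary.** *Let $X$ be a smooth complex quasi-projective variety or a compact Kähler manifold, with virtually RFRS fundamental group. Let $q\ge\dim_{\mathbb R}X$ and $\chi\neq0$. Then $\chi\in\Sigma^q(X,\mathbb C)$ if and only if $\chi|_Y\notin\tau_1^{\mathbb R}(\mathcal V^{\le q}(Y))$ for every finite cover $Y$. In the compact Kähler case, this holds if and only if every complex $(H^*(Y;\mathbb R),\chi\cup-)$ is exact.*

The next theorem strengthens (1) with no hypothesis on $G$. Let $\Pi=\prod_Q\mathbb Z[Q]$, where $Q$ runs over the finite quotients of $G$, and put
$$\mathcal U^q(X)=\{\chi\ne0:H_{\le q}(X;\Pi((\Gamma)))=0\}.$$
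Thus the Novikov homology of the finite covers must vanish *uniformly*, through contractions with a common set of exponents. Call a representation $\tau\colon G\to GL_d(\mathbb K)$ over a valued field *$\chi$-bounded* if $\sup_g\|\tau(g)\|e^{\chi(g)}<\infty$. Each tropical bound above excludes $\chi$ by exhibiting a $\chi$-bounded representation with nonzero homology.

**Theorem B.** *Let $X$ be connected with finite $q$-skeleton.*

1. *$\Sigma^q(X,\mathbb Z)\subseteq\mathcal U^q(X)$, with equality if $G$ is virtually polycyclic.*
2. *If $\chi\in\mathcal U^q(X)$, then $H_{\le q}(X;\tau)=0$ for every $\chi$-bounded $\tau$.*
3. *For some finite complex $X$, the converse of (2) fails on an open half-plane of characters.*

Let $\mathfrak P$ be the class of extensions of a finitely generated torsion-free nilpotent group (the kernel) by a finitely generated free abelian group. Every group $F_r\rtimes\mathbb Z$ is residually $\mathfrak P$.

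**Theorem C.** *Let $G$ have a finite presentation with more generators than relators.*

1. *If $G$ is virtually residually $\mathfrak P$, then $\Sigma^1(G,\mathbb Z)=\mathcal N^1(G)$.*
2. *If $G$ is residually finite, then $\{\chi,-\chi\}\subseteq\Sigma^1(G,\mathbb Z)$ if and only if $\{\chi,-\chi\}\subseteq\mathcal N^1(G)$. In particular, an epimorphism $\chi\colon G\to\mathbb Z$ has finitely generated kernel if and only if $G'\cap\ker\chi$ has finitely generated abelianization for every finite-index subgroup $G'$.*

With Lemma 2.1, part (1) answers the question of Liu and Suciu for these groups. Section 7 shows that Theorem A fails in lower degrees, and that neither hypothesis of Theorem C(2) can be dropped. I do not know whether C(1) holds for all residually finite groups of positive deficiency.

**Sources of ideas.** Section 3 adapts Kielak's virtual fibring theorem [Ki] to valued fields, using orders as in Okun–Schreve [OS]. Section 4 uses it to shorten a chain complex repeatedly. The shortening step is a Banach version of Ranicki's finite domination criterion [Ra] and of Fisher's dimension drop [Fi]. Proposition 2.2 is a noncommutative analogue of a theorem of Bieri and Groves [BG]. Proposition 6.1 extends Sikorav's theorem [Si].

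## 2. Preliminaries

Let $C$ be a complex of projective $\Lambda$-modules in degrees $\ge0$. Then $H_{\le q}(C)=0$ if and only if there is a map $s$ with $\partial s+s\partial=1$ in degrees $\le q$. Vanishing therefore persists with coefficients in any $\Lambda$-module.

If $G'=\pi_1Y$ has finite index, Shapiro's lemma gives $H_*(Y;R\langle G'\rangle)=H_*(X;R\langle G\rangle)$. The completion of $\mathbb K_\rho$ is an $R\langle G'\rangle$-module, so $\Sigma^q\subseteq\mathcal T^q$.

Suppose that $\Lambda$ is a complete normed ring and that $C$ is free, of finite rank in degrees $\le q$. Then it suffices to have an *approximate contraction*, meaning a map $s$ with $\|1-\partial s-s\partial\|<1$ in degrees $\le q$. Indeed, $\partial s+s\partial$ is then invertible on cycles. Conversely, if $H_{\le q}(C)=0$, an approximate contraction can be chosen with entries in any dense subring. In particular, vanishing over $\mathbb Z\langle G\rangle_\chi$ is an open condition on $\chi$.

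**Lemma 2.1.** *Suppose in addition that $\Lambda$ is commutative, with ultrametric norm, and that $H_{\le q}(C)\ne0$. Then there is a norm-nonincreasing homomorphism from $\Lambda$ to a valued field $\mathbb K$ with $H_{\le q}(\mathbb K\otimes C)\ne0$.*

*Proof.* The lowest nonzero homology module is finitely generated and commutes with base change. It is nonzero modulo some maximal ideal $\mathfrak m$, and $\mathfrak m$ is closed. Every nonzero commutative Banach ring has a bounded multiplicative seminorm [Be, Theorem 1.2.1]. Apply this to $\mathbb K=\Lambda/\mathfrak m$. ∎

Taking $\Lambda=\mathbb Z((\Gamma))$ gives $\mathcal T^q(X,\mathbb Z)\subseteq\mathcal N^q(X)$.

For $s>0$, let $\mathcal A_{p,s}$ denote $\mathbb Q_p\langle G\rangle$ with the normalization $|p|=e^{-s}$.

**Proposition 2.2.** *Let $G$ be any group and $C$ a bounded complex of finitely generated free $\mathbb ZG$-modules. If $C$ is acyclic over $\mathbb Q\langle G\rangle$, over every $\mathbb F_p\langle G\rangle$ and over every $\mathcal A_{p,s}$, then it is acyclic over $\mathbb Z\langle G\rangle$.*

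*Proof.* Call a $G$-module $M$ *good* if $M\otimes_GC$ is acyclic. If two terms of a short exact sequence are good, so is the third.

Fix $p$, and let $\mathcal O_{p,s}\subset\mathcal A_{p,s}$ consist of the series with coefficients in $\mathbb Z_p$. Lift an approximate contraction from $\mathbb F_pG$ to $\mathbb ZG$. For large $s$ its error has norm $<1$ in $\mathcal O_{p,s}$, so this module is good.

Each $s_0>0$ lies in an open interval on which a single approximate contraction over $\mathbb Q_pG$ works. For $s<s'$ in that interval, the ring $\mathcal A_{p,s}\cap\mathcal A_{p,s'}$ is therefore good. Separating the integral from the nonintegral coefficients of a series shows that
$$0\to\mathcal O_{p,s}\to\mathcal O_{p,s'}\oplus(\mathcal A_{p,s}\cap\mathcal A_{p,s'})\to\mathcal A_{p,s'}\to0$$
is exact. So the goodness of $\mathcal O_{p,s}$ is locally constant in $s$, and it holds for all $s>0$.

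Now choose an approximate contraction over $\mathbb Q\langle G\rangle$ with entries in $\mathbb Z[1/m]G$. For small $s$ it also works in $\mathcal A_{p,s}$ for all $p\mid m$. Hence
$$\mathcal A=\mathbb Z[1/m]\langle G\rangle\cap\bigcap_{p\mid m}\mathcal A_{p,s}$$
is good. Taking $p$-adic fractional parts of coefficients shows that
$$0\to\mathbb Z\langle G\rangle\to\mathcal A\to\bigoplus_{p\mid m}\mathcal A_{p,s}/\mathcal O_{p,s}\to0$$
is exact. So $\mathbb Z\langle G\rangle$ is good. ∎

## 3. Inverting a matrix in two opposite directions

In §§3–4, $K$ is a complete discretely valued field with uniformizer $\pi$, and $G$ is a finitely generated RFRS group. This means that there are normal subgroups of finite index $G=G_0\ge G_1\ge\cdots$, with trivial intersection, such that
$$N_j:=\ker\big(G_j\to H_1(G_j;\mathbb Q)\big)\le G_{j+1}.$$
Put $E_j=G/N_j$ and $Z_j=G_j/N_j$. Then $Z_j$ is free abelian and $N_{j+1}\le N_j$. If $G\ne1$, every $Z_j$ is nontrivial.

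Given an epimorphism $\psi\colon G_j\to\mathbb Z$, let $W^\pm$ consist of the series $\sum_{k\in\mathbb Z}x_k$ such that

* $x_k\in K\langle G_j\rangle$ is supported on $\psi^{-1}(k)$;
* the norms $\|x_k\|$ are bounded;
* $x_k\to0$ as $k\to\mp\infty$.

These are Banach rings containing $K\langle G_j\rangle$.

**Proposition 3.1.** *Let $G\ne1$, and let $A\in M_n(K\langle G\rangle)$ map to the identity matrix over $K\langle Z_0\rangle$. Then there are $j$ and $\psi$ such that $A$ acts invertibly on $K\langle G\rangle^n\otimes_{K\langle G_j\rangle}W^\pm$ for both signs.*

The proof occupies this section.

### Orders

Order each $Z_l$. If $g\neq1$ and $l$ is least with $g\notin N_l$, then $g\in G_l$. Call $g$ positive if its image in $Z_l$ is positive. This gives compatible left orders on all the $E_j$. The order on $E_j$ is also right invariant under $G_j$, because $G_j$ acts trivially on $Z_l$ for $l\le j$.

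Let $\Omega=\pi^{\mathbb Z}\times G$ and $\Omega_j=\pi^{\mathbb Z}\times G_j$. Write $\omega<_j\omega'$ if $\|\omega\|>\|\omega'\|$, or if the norms agree and the images in $E_j$ are in increasing order. This is a left order on $\Omega/N_j$, right invariant under $\Omega_j$. Also, $\omega<_j\omega'$ implies $\omega<_i\omega'$ for $i\ge j$.

The *support* of a series $\sum a_gg$ is the set $\{\pi^{\operatorname{ord}a_g}g: a_g\ne0\}\subset\Omega$.

Call $S\subset\Omega$ *$j$-admissible* if $S\subset FP^*$, where $F\subset\Omega$ is finite, $P\subset\Omega_j$ is a finite set of elements $>_j1$, and $P^*$ is the monoid generated by $P$. We always include $\pi$ in $P$, to allow for cancellation of coefficients.

By Dickson's lemma, the image of $FP^*$ in $\Omega/N_j$ is well ordered, and each element of the image comes from finitely many words. Consequently:

$(*)$ For $c>0$, only finitely many words in $P$ of norm $\ge c$ have a given image in $E_j$.

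**Lemma 3.2.**

1. *Let $i\ge j$. Label the edges of a finite directed graph by elements of $\Omega_j$, so that the label of every cycle lies in $\Omega_i$ and is $>_j1$. Then the set of labels of paths is $i$-admissible, and $(*)$ holds with paths in place of words.*
2. *A $j$-admissible set is $i$-admissible for all $i\ge j$.*
3. *If $S$ is $j$-admissible and $S>_j\omega$, then $F$ can be chosen with $F>_j\omega$.*

*Proof.* (1) Suppose that there are $d$ vertices. A path with at least $d$ edges has a cycle $u$ among its last $d$ edges, and
$$w_1uw_2=(w_1w_2)(w_2^{-1}uw_2).$$
The last factor lies in a fixed finite set of elements of $\Omega_i$ that are $>_j1$. Repeating this writes the label of a path of length $\ell$ as the label of a path of length $<d$, times at least $\ell/d-1$ such factors.

(2) Apply (1) to the Schreier graph of $\Omega_j/\Omega_i$ with edges labelled by $P$.

(3) Fix $f\in F$. The letter-multiplicity vectors of the words $w$ with $fw>_j\omega$ have finitely many minimal elements. Each such $w$ has a scattered subword $w_0$ with a minimal vector. Then $w$ equals $w_0$ times conjugates of the remaining letters by suffixes of $w_0$. Use the finitely many elements $fw_0$ as the new $F$, and add these conjugates to $P$. ∎

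### A division ring

Let $\mathcal E_j$ be the set of $G\times G$ matrices $x$ over $K$ such that

* $x(gk,hk)=x(g,h)$ for all $k\in G_j$;
* every column $xh=\sum_gx(g,h)g$ has $j$-admissible support.

Products converge by $(*)$, so $\mathcal E_j$ is a ring. By Lemma 3.2(2), $\mathcal E_j\subset\mathcal E_{j+1}$. Left multiplication embeds $KG$ in $\mathcal E_0$. Put $\|x\|=\sup_h\|xh\|/\|h\|$.

For $i\ge j$, summing over cosets of $N_i$ gives a homomorphism $x\mapsto x_i$ to the analogous ring of $Z_i$-invariant $E_i\times E_i$ matrices. This is a matrix ring over the admissible series on $Z_i$, among which every nonzero element of $K[Z_i]$ is invertible by a geometric series. Hence it contains the division ring of fractions
$$\mathcal D_i=K[E_i]\otimes_{K[Z_i]}\operatorname{Frac}K[Z_i]$$
of the domain $K[E_i]$.

For $0\ne a\in K[E_i]$, the function $\mu_a(\omega)=\min\{s\omega:s\in\operatorname{supp}a\}$ is strictly increasing on $\Omega/N_i$. For a nonzero admissible series $\xi$ on $E_i$,
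$$\min\operatorname{supp}(a\xi)=\mu_a(\min\operatorname{supp}\xi),\tag{2}$$
because the least product occurs exactly once. In particular, the norm is multiplicative on $\mathcal D_i$.

Let $\mathcal S$ be the ring of those $x\in\bigcup_j\mathcal E_j$ with $x_i\in\mathcal D_i$ for all large $i$.

**Lemma 3.3.** *$\mathcal S$ is a division ring. For $x\in\mathcal S$ we have $\|x\|=\|x_i\|$ for all large $i$.*

*Proof.* Let $0\ne x\in\mathcal S\cap\mathcal E_j$. It has finitely many columns up to right translation by $G_j$. In each nonzero column, the $<_j$-least elements of the support form a finite set. For large $i$, these sets inject into $\Omega/N_i$. Each nonzero column $xh$ then has a unique $<_i$-least support element $\lambda(h)$, whose image is the least support element of $x_ih$. This proves the claim about norms.

Extend $\lambda$ by $\lambda(\pi^kh)=\pi^k\lambda(h)$. Write $ax_i=b$ with $a,b\in K[E_i]$ nonzero. Then no column of $x_i$ vanishes, and (2) gives $\mu_a\circ\lambda=\mu_b$. So $\lambda$ is strictly increasing on $\Omega/N_i$. It commutes with the right action of $\Omega_i$, which has finitely many orbits. Therefore $\lambda$ is a bijection of $\Omega$.

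Let $m\in\mathcal E_i$ keep only the leading term of each column of $x$. Then $m$ is invertible, and $m^{-1}x=1-u$ with $\operatorname{supp}(uh)>_ih$ for all $h$.

Choose representatives $r_1,\dots,r_d$ of $G/G_i$. By Lemma 3.2(3), $\operatorname{supp}(ur_\beta)\subset F_\beta P^*$ with $F_\beta>_ir_\beta$. Form a graph on $\{1,\dots,d\}$ as follows. For each $r_\alpha k\in F_\beta$ with $k\in\Omega_i$, draw an edge $\alpha\to\beta$ labelled $k$. At every vertex add a loop for each element of $P$.

Every edge $\alpha\to\beta$ with label $k$ satisfies $r_\alpha k>_ir_\beta$. So every cycle has label $>_i1$. The terms of $u^\ell r_\beta$ are indexed by paths of length at least $\ell$. By Lemma 3.2(1), $\sum_\ell u^\ell$ converges entrywise to an element of $\mathcal E_i$. Thus $x$ is invertible in $\mathcal E_i$. The images of its inverse are the inverses of its images, so $x^{-1}\in\mathcal S$. ∎

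For a matrix $B$, let $\|B\|$ be the largest norm of an entry.

**Lemma 3.4.** *Let $B\in M_n(KG)$ have image over $K[Z_0]$ at distance $<1$ from the identity. Then $B$ is invertible over $\mathcal S$, and $\|B^{-1}\|\le\|B\|^{n-1}$.*

*Proof.* Let $\det_i$ denote the determinant over $\operatorname{Frac}K[Z_i]$ of left multiplication by a matrix over $\mathcal D_i$. For $x\in\mathcal D_i^\times$,
$$\|\det\nolimits_ix\|=\|x\|^{[G:G_i]}.\tag{3}$$
Indeed, the Leibniz formula gives $\le$, both for $x$ and for $x^{-1}$.

The image of $\det_{i+1}B$ in $K[G_{i+1}/N_i]$ is the field norm of $\det_iB$ down to this subring of $K[Z_i]$. By the argument for (3), this image has norm $\|\det_iB\|^{[G_i:G_{i+1}]}$. Projections do not increase norms, and $\|\det_0B\|=1$. So $\|\det_iB\|\ge1$ for all $i$.

Diagonalize $B$ over $\mathcal D_i$ by always pivoting on an entry of largest norm. The row and column operations are isometries. The diagonal entries $y_k$ satisfy $\|y_k\|\le\|B\|$, and (3) gives $\prod_k\|y_k\|\ge1$. Hence $\|B_i^{-1}\|\le\|B\|^{n-1}$.

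A nonzero vector over $\mathcal S$ has nonzero image over $\mathcal D_i$ for large $i$, so $B$ cannot kill it. Thus $B$ is invertible over $\mathcal S$, and Lemma 3.3 gives the bound. ∎

*Proof of Proposition 3.1.* Note that $\|A\|\ge1$. Choose $B\in M_n(KG)$ with $\|A-B\|<\|A\|^{1-n}$. Then $\|B\|=\|A\|$.

Apply Lemma 3.4 twice, once with the chosen orders on the $Z_l$ and once with all of them reversed. We get inverses $B_+^{-1}$ and $B_-^{-1}$, defined at a common level $j$, with supports controlled by finite sets $P_+$ and $P_-$.

Finitely many positive elements of an ordered free abelian group lie in an open rational half-space. So some epimorphism $\psi\colon Z_j\to\mathbb Z$ is positive on the elements of norm one in $P_+$, and negative on those in $P_-$.

A word in $P_\pm$ of norm $\ge c>0$ has boundedly many letters of norm $<1$. An upper bound for $\pm\psi$ then bounds its length. Hence $B_\pm^{-1}$, written as a matrix of series on $G_j$, has entries in $W^\pm$. Since $\|A-B\|\,\|B_\pm^{-1}\|<1$, a geometric series inverts $A$. ∎

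## 4. Proof of Theorem A

Work with Banach modules over a Banach ring and with bounded linear maps. Call a map *compact* if it is a norm limit of maps that factor through finitely generated free modules. The compact maps form an ideal.

**Lemma 4.1.** *Let $C$ be a complex in degrees $0,\dots,\ell$ whose identity is homotopic to a compact map. Then $C$ is homotopy equivalent to a complex of finitely generated projective modules in degrees $0,\dots,\ell$.*

*Proof.* On $C_0$ write $1-\partial s=\beta\alpha+u$, where $\|u\|<1$ and $\beta\colon F\to C_0$ has finitely generated free source. Then $(\partial,\beta)\colon C_1\oplus F\to C_0$ has the section $(s,\alpha)(1-u)^{-1}$. This settles the case $\ell=0$.

If $\ell>0$, the cone of $\beta\colon F\to C$ is the direct sum of a contractible complex and a complex $C^1$ in degrees $1,\dots,\ell$. The hypothesis passes to the cone, and then to its summand $C^1$. Apply induction to $C^1$, and recover $C$ as the homotopy fibre of $C^1\to F[1]$. ∎

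**Theorem 4.2.** *Let $C$ be a bounded complex of finitely generated projective $K\langle G\rangle$-modules. If $C$ becomes acyclic over every $K\langle E_i\rangle$, then $C$ is acyclic.*

*Proof.* Inversion in $G$ exchanges left with right modules and $\chi$ with $-\chi$, so we may use right modules. Assume $G\neq1$ and that $C$ lies in degrees $0,\dots,\ell$. We induct on $\ell$, for all $G$ at once.

*Two contractions.* Lift a contraction of $C\otimes K\langle Z_0\rangle$ to a map $\sigma$ on $C$, and put $A=\partial\sigma+\sigma\partial$. Write $\bigoplus_kC_k=eK\langle G\rangle^n$ with $e$ a graded idempotent, and extend $A$ by the identity on the complement. Proposition 3.1 gives $j$ and $\psi$. Put
$$\mathcal A=K\langle G_j\rangle,\qquad L=\ker\psi,\qquad \mathcal A'=K\langle L\rangle.$$
The maps $s_\pm=\sigma A^{-1}$ contract the complexes $C\otimes_{\mathcal A}W^\pm$, both of which contain $C$. If $\ell=0$, this forces $C=0$. Assume $\ell\ge1$.

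*Shortening the complex.* Let $p$ be truncation of series to $\{\psi<0\}$. It gives bounded $\mathcal A'$-linear maps $p\colon W^+\to\mathcal A$ and $1-p\colon W^-\to\mathcal A$. Apply them coordinatewise in an $\mathcal A$-basis of $K\langle G\rangle^n$, and define on $C$
$$s=e\,p\,s_++e\,(1-p)\,s_-.$$
Then
$$\partial s+s\partial=1+e[\partial,p]s_+-e[\partial,p]s_-.$$
For $g\in G_j$, the commutator $[g,p]$ depends on only finitely many $\psi$-levels. So it factors through a finitely generated free $\mathcal A'$-module. By continuity, $[\partial,p]$ is compact.

By Lemma 4.1, $C$ is homotopy equivalent over $\mathcal A'$ to a complex $C'$ of finitely generated projective modules in degrees $0,\dots,\ell$.

On $C_\ell$ we have $s_\pm\partial=1$, and hence $s\partial=1$. So the identity of $C$ is homotopic to a map that vanishes in degree $\ell$. The same is then true of $C'$, so the top differential of $C'$ is split injective. Cancelling it, we may assume that $C'$ lies in degrees $0,\dots,\ell-1$.

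*The hypothesis persists.* Let $i\ge j$, so that $N_i\le L$. Let $J$ be the kernel of $\mathcal A'\to K\langle L/N_i\rangle$. The additive functor $M\mapsto M/\overline{MJ}$ takes $C$ to $C\otimes K\langle E_i\rangle$, and takes $C'$ to $C'\otimes K\langle L/N_i\rangle$. The latter complex is therefore acyclic, and so contractible. Hence $C''=C'\otimes_{\mathcal A'}\mathcal A$ is acyclic over $K\langle G_j/N_i\rangle$ for all $i\ge j$.

The group $G_j$ is RFRS with chain $(G_i)_{i\ge j}$. By induction, $C''$ is acyclic. Since $\mathcal A'$ is a direct summand of the $\mathcal A'$-module $\mathcal A$, the complex $C'$ is acyclic. So $C$ is acyclic. ∎

*Proof of Theorem A.* Let $q\ge\dim X$ and $\chi\in\mathcal T^q(X,R)$. Passing to a finite cover, assume that $G$ is RFRS. Let $Y_i$ be the cover with group $G_i$.

If $R$ is a field, take $K=R((\pi))$. If $R=\mathbb Z$, let $K$ be $\mathbb Q((\pi))$, any $\mathbb F_p((\pi))$, or any $\mathbb Q_p$ with any normalization.

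A norm-nonincreasing homomorphism $\rho$ from $K\langle Z_i\rangle$ to a valued field satisfies $|\rho(g)|\le e^{-\chi(g)}$. Applying this to $g^{-1}$ gives equality. So Lemma 2.1 and the definition of $\mathcal T^q$ give
$$H_*(X;K\langle E_i\rangle)=H_*(Y_i;K\langle Z_i\rangle)=0.$$
By Theorem 4.2, $H_*(X;K\langle G\rangle)=0$.

For a field $k$, the coefficient of $\pi^0$ splits off $k\langle G\rangle$ from the $G$-module $k((\pi))\langle G\rangle$. This proves the field case. Proposition 2.2 then gives the case $R=\mathbb Z$.

Finally, let $n=\dim X$ and suppose that the Euler characteristic is zero. Then $\mathcal T^{n-1}=\mathcal T^n$, so $\Sigma^n\subseteq\Sigma^{n-1}\subseteq\mathcal T^{n-1}=\Sigma^n$. ∎

*Proof of the Corollary.* The forward implication holds because $\tau_1^{\mathbb R}$ is contained in the tropicalization [S1].

For the converse, we use that the jump loci of every finite cover are finite unions of torsion translates of subtori [BW, Wa]. Suppose $\chi\notin\Sigma^q(X,\mathbb C)$. Theorem A gives a cover $Y$ and a component $\zeta S$ of $\mathcal V^{\le q}(Y)$ that has a valued point with $|\rho|=e^{-\chi}$. The monomial equations of $S$ show that $\exp(t\chi)\in S$ for all $t\in\mathbb C$. Let $Y'\to Y$ be the finite cover defined by $\ker\zeta$. By transfer, $\exp(t\chi)\in\mathcal V^{\le q}(Y')$ for all $t$.

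Compact Kähler manifolds are formal, and for formal spaces $\tau_1(\mathcal V^i)$ is the resonance variety [DP]. This gives the last assertion. ∎

## 5. Proof of Theorem B

**(1)** The inclusion follows from the ring homomorphism $\Lambda:=\mathbb Z\langle G\rangle\to\Pi((\Gamma))$.

Let $G$ be virtually polycyclic. We prove the converse for any free $\mathbb ZG$-complex $C$ in degrees $\ge 0$ that has finite rank in degrees $\le q$, allowing $q=0$. We use the theorem of Jategaonkar and Roseblade [Ja, Rb] that finitely generated $\mathbb ZG$-modules are residually finite. It implies that a finite system $wM=y$ over $\mathbb ZG$ is solvable if it is solvable over every $\mathbb Z[Q]$.

By induction, $\Lambda\otimes C$ has a contraction $s$ in degrees $<q$. Then $1-s\partial$ projects $\Lambda\otimes C_q$ onto the cycles. Let $z_1,\dots,z_n$ be the images of the basis elements.

Each $z_k$ is a boundary over $\Pi((\Gamma))$. Truncating, we find a finite sum $w=\sum w_\gamma T^\gamma$ such that $z_k-\partial w$ has only positive exponents. Fix the exponents and basis elements occurring in $w$. This condition is then a finite linear system of the above form for the $w_\gamma$, so it is solvable over $\mathbb ZG$. The system respects the grading by $\chi$, so we may take $w_\gamma$ supported on $\chi^{-1}(\gamma)$.

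Thus $z_k$ is homologous over $\Lambda$ to a cycle of norm $<1$. Applying $1-s\partial$ writes this cycle as $\sum_lu_{kl}z_l$ with $\|u_{kl}\|<1$. The matrix $1-(u_{kl})$ is invertible, so all the classes $[z_k]$ vanish.

**(2)** Enlarge $\mathbb K$ so that it is spherically complete and $|\mathbb K^\times|=\mathbb R_{>0}$. Choose a homomorphism $\lambda\colon\Gamma\to\mathbb K^\times$ with $|\lambda(\gamma)|=e^{-\gamma}$. The representation $\sigma=\tau/(\lambda\circ\chi)$ is bounded. It therefore preserves a norm, and this norm has an orthonormal basis. So we may assume $\sigma(G)\subset GL_d(O)$, where $O$ is a finitely generated subring of the valuation ring.

Take an approximate contraction with entries in $\Pi[\Gamma]$. The existence of one over $M_d(O)[\Gamma]$, with the same exponents and cells, is a finite $O$-linear system. It is solvable modulo every ideal $J$ of finite index, because $\mathbb ZG\to M_d(O/J)$ factors through $\Pi$. Finitely generated $O$-modules are residually finite, so the system is solvable over $O$. Substituting $T^\gamma=\lambda(\gamma)$ gives an approximate contraction for $\tau$.

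**(3)** Let $M$ be the Heisenberg nilmanifold, with group $G=\langle x,y\rangle$ and central element $z=[x,y]$. Then $\Sigma^3(M,\mathbb Z)$ contains every $\chi\ne0$ [PS, §12]. Form $X$ from $M\vee S^2$ by attaching two 3-cells along the elements $2$ and $a=1+z+x$ of $\pi_2=\mathbb ZG$.

Let $\chi(x)>0$. If $V$ is $\mathbb Z\langle G\rangle$ or a $\chi$-bounded representation, then
$$H_{\le1}(X;V)=0,\qquad H_2(X;V)=V/(2V+Va).$$
The lowest part of $a$ is $1+z$, a nonunit of the domain $\mathbb F_2G$. So $\chi\notin\Sigma^2(X,\mathbb Z)=\mathcal U^2(X)$.

Now let $\tau$ be $\chi$-bounded. If the characteristic is not 2, then $H_2=0$. Suppose it is 2. The central commutator $\tau(z)$ has determinant one on each of its generalized eigenspaces, so its eigenvalues $\zeta$ are roots of unity. The eigenvalues of $\tau(a)$ have the form $1+\zeta+\xi$, where $|1+\zeta|\in\{0,1\}$ and $|\xi|=e^{-\chi(x)}\in(0,1)$. They are nonzero, so $H_{\le2}(X;\tau)=0$. ∎

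## 6. Proof of Theorem C

Let $\chi\neq0$, let $A\in M_n(\mathbb ZG)$, and let $\sigma$ be a finite-dimensional representation over $\mathbb Q$. The substitution $g\mapsto\sigma(g)T^{\chi(g)}$ gives a matrix $A_\sigma$ with determinant $\Delta_\sigma\in\mathbb Q[\Gamma]$. The subscript $Q$ denotes the regular representation of a finite quotient $Q$.

Let $v$ denote the least exponent of a polynomial, or the minimum of $\chi$ on the support of an element of $\mathbb ZG$. Call a nonzero integer polynomial *monic* if its lowest coefficient is $\pm1$.

**Proposition 6.1.** *Let $G$ be finitely generated and residually $\mathfrak P$. If every $\Delta_Q$ is monic, then $A$ is invertible over $\mathbb Z\langle G\rangle$.*

*Proof.* **Step 1.** *If $\sigma$ has finite image $Q$, then $v(\Delta_\sigma)=\dim\sigma\cdot v(\Delta_1)$.*

The polynomial $\Delta_\sigma$ has integer coefficients and divides a power of $\Delta_Q$ in $\mathbb Z[\Gamma]$, so it is monic.

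Let $S'<S\le Q$ be cyclic subgroups with prime index $p=[S:S']$. The module $\mathbb F_p[Q/S']$ has a filtration with $p$ factors isomorphic to $\mathbb F_p[Q/S]$. So $\Delta_{Q/S'}\equiv\Delta_{Q/S}^p\pmod p$. As both are monic, $v(\Delta_{Q/S'})=p\,v(\Delta_{Q/S})$.

Thus $v(\Delta_\sigma)/\dim\sigma$ is the same for all the permutation representations $Q/S$ with $S$ cyclic. By Artin's induction theorem, every rational representation is a $\mathbb Q$-linear combination of these. This proves the claim.

In Steps 2–4 we assume $G\in\mathfrak P$. Then $\mathbb QG$ is an Ore domain, with division ring of fractions $D$.

**Step 2.** *Any finitely many nonzero elements of $\mathbb ZG$ become invertible in some nonzero rational representation with finite image.*

Refine the upper central series of the nilpotent kernel to a normal series $G=M_0>\dots>M_s=1$ whose factors are free abelian and rationally irreducible. The group $G$ acts on each factor through an abelian quotient. We prove the claim for elements of $\mathbb ZM_k$ by downward induction on $k$. The case $k=s$ is trivial. By taking a product, it suffices to treat one element $a$.

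Put $Z=M_k/M_{k+1}$ and split $a=\sum_{l\in Z}a_l$ along cosets. By induction, some $\sigma$ inverts all nonzero $a_l$. Then
$$f=\det\Big(\sum_l\sigma(a_l)\,l\Big)\in\mathbb Q[Z]$$
is nonzero, as an extreme term shows.

By Schur's lemma, $Z$ embeds in the ring of integers of a number field, with $G$ acting through multiplication by units. Reduce modulo a prime of degree one and large norm $p$. This gives an epimorphism $Z\to\mathbb Z/p$ with $G$-invariant kernel that is injective on $\operatorname{supp}f$, where $p>|\operatorname{supp}f|$. Any $p-1$ distinct $p$-th roots of unity are linearly independent over $\mathbb Q$. So $f(\eta)\ne0$ for every nontrivial character $\eta$ of $\mathbb Z/p$.

Polycyclic groups are residually finite. Hence this $\mathbb Z/p$ is the image of $M_k$ in some finite quotient $Q$ of $G$. Let $\tau=\mathbb Q[Q]/\mathbb Q[Q]^{\mathbb Z/p}$. Then $\det(\sigma\otimes\tau)(a)$ is a product of such values $f(\eta)$, and so is nonzero.

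**Step 3.** *If $M$ is a finitely generated $\mathbb QG$-module and $V$ is a finite-dimensional one, then $\dim V\otimes_GM\ge\dim V\cdot\operatorname{rank}_DM$.*

By Strebel's theorem [St] for poly-$\mathbb Z$ groups, a map of free $\mathbb QG$-modules is injective if it is injective on coinvariants. Applied to square submatrices of a presentation matrix, this gives the case $V=\mathbb Q$. Now apply that case to $V\otimes_{\mathbb Q}M$, which contains a free module of rank $\dim V\cdot\operatorname{rank}_DM$.

**Step 4.** *$A$ has a left inverse over $\mathbb Z\langle G\rangle$.*

Multiply $A$ by a group element so that $\chi>0$ on its support. Apply Step 3 to $\operatorname{coker}A$ and a rational character of $\Gamma$ at which $\Delta_1\neq0$. It shows that $A$ is invertible over $D$.

By the Ore condition, $EA$ is triangular for some product $E$ of elementary, permutation and nonsingular diagonal matrices over $\mathbb ZG$. Let $e_l$ be the diagonal entries of the diagonal factors, and $t_k$ those of $EA$. Put
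$$\gamma_0=\sum v(t_k)-\sum v(e_l).$$
By Step 2, some $\sigma$ inverts the lowest parts of all the $t_k$ and $e_l$. Then $v(\Delta_\sigma)=\dim\sigma\cdot\gamma_0$. By Step 1, $v(\Delta_Q)=|Q|\gamma_0$ for every $Q$.

Consider the finite subset of $\Gamma$ formed by $0$ and the exponents of $A$, of the $t_k$ and of the $e_l$. Let $U\subset\operatorname{Hom}(\Gamma,\mathbb R)$ be the open cone of maps that are strictly increasing on it. Put
$$U^\vee=\{\gamma\in\Gamma:\psi(\gamma)\ge0\text{ for all }\psi\in U\}.$$
The inclusion $\Gamma\subset\mathbb R$ is an interior point of $U$, so the monoid $U^\vee$ has finitely many elements below each bound.

Fix $Q$. Take an integer-valued $\psi\in U$ that is injective on the exponents of $\Delta_Q$ and of the adjugate of $A_Q$. The rays through such $\psi$ are dense in $U$. Substitute $T^\gamma=z^{\psi(\gamma)}$, with $z$ a central variable.

The cokernel of $A(z)$ over $D[[z]]$ has dimension $m=\psi(\gamma_0)$, the order of the Dieudonné determinant. It is therefore killed by $z^m$. So the cokernel $M$ of $A(z)$ over $\mathbb QG[z]/(z^m)$ has $D$-rank $m$. Let $W$ be the cokernel of $A_Q(z)$ over $\mathbb Q[[z]]$. Since $|Q|\gamma_0$ is an exponent of $\Delta_Q$, Step 3 gives
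$$m|Q|\ge\operatorname{ord}_z\Delta_Q(z)=\dim W\ge\dim W/z^mW=\dim\mathbb Q[Q]\otimes_GM\ge m|Q|.$$
So equality holds throughout. In particular $z^mW=0$, which means that $z^mA_Q(z)^{-1}$ has no pole.

Letting $\psi$ vary, we find that the exponents of $\Delta_Q$ lie in $|Q|\gamma_0+U^\vee$, and those of the adjugate lie in $(|Q|-1)\gamma_0+U^\vee$. Hence all the integral matrices $A_Q^{-1}$ have exponents in the single set $-\gamma_0+U^\vee$. So $A$ is invertible over $\Pi((\Gamma))$. The proof of Theorem B(1), with $q=0$, gives the claim.

**Step 5.** *The general case.*

Let $J$ be the kernel of the maximal free abelian quotient $G\to Z$. Choose normal subgroups $J\ge J_1\ge J_2\ge\cdots$ of $G$ with trivial intersection and with $G/J_i\in\mathfrak P$. Each $J/J_i$ is torsion-free nilpotent. Choose bi-orders on these groups, lexicographically, so that the projections are monotone.

Let $D_i$ be the division ring of fractions of $\mathbb Q[J/J_i]$, and let $\mathcal G=\prod D_i/\bigoplus D_i$.

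*Claim.* There is a smallest division subring $D\subset\mathcal G$ containing $\mathbb QJ$. An element of $D$ whose components eventually lie in $\mathbb Z[J/J_i]$ belongs to $\mathbb ZJ$.

Following [EL], let $\mathcal F_i^+$ be the ring of series on $J$ over $\mathbb Q$ whose support maps finite-to-one onto a well-ordered subset of $J/J_i$. Their union $\mathcal F^+$ is a division ring. Indeed, a nonzero element is a monomial times $1-u$, where $u$ has positive support. For large $i$, the least element of that support is still positive in $J/J_i$. Then $\sum u^k\in\mathcal F_i^+$ by Neumann's lemma. Define $\mathcal F^-$ in the same way with the opposite orders.

Each $D_i$ embeds in both Malcev–Neumann rings of $J/J_i$. The elements of $\mathcal G$ that are represented both by some $x^+\in\mathcal F^+$ and by some $x^-\in\mathcal F^-$ form a division ring containing $\mathbb QJ$. So $D$ exists and consists of such elements.

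Suppose that the components of such an element eventually lie in $\mathbb Z[J/J_i]$. Then $x^+$ and $x^-$ have the same integral image on $J/J_i$ for all large $i$. Both are finitely supported on each coset of one fixed $J_k$, so they are equal and integral. Their support is well ordered for two opposite orders, so it is finite. This proves the claim.

By minimality, $D$ is invariant under conjugation by $G$. So we have the crossed product $D*Z$, which is an Ore domain. Choose an order on $Z$ refining $\chi$. Then $\mathbb Z\langle G/J_i\rangle$ lies in the Malcev–Neumann division ring of $D_i*Z$. By Step 4, $A$ has an inverse $A_i^{-1}$ over $\mathbb Z\langle G/J_i\rangle$.

A nonzero vector over $D*Z$ has nonzero components for large $i$, so $A$ cannot kill it. Hence $BA=dI$ for some matrix $B$ over $D*Z$ and some $d\neq0$ in $D*Z$. Expand $d^{-1}B=\sum_{h\in Z}Y_h$ by a geometric series.

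Each $Y_h$ is a finite expression in the coefficients of $d$ and $B$. So it is the germ of the $h$-components of the matrices $A_i^{-1}$. By the claim, $Y_h\in M_n(\mathbb ZG)$. This description also shows that $Y_h$ does not depend on the order refining $\chi$.

Using two orders that are opposite on $\ker\chi$, we see that each $\chi$-level contains finitely many $h$ with $Y_h\ne0$. By the geometric series, the levels that occur lie in finitely many translates of a finitely generated monoid of nonnegative reals. So $\sum Y_h$ is a matrix over $\mathbb Z\langle G\rangle$, and it inverts $A$. ∎

### Proof of Theorem C(1)

If there are at least two more generators than relators, a rank count gives $\mathcal N^1(G)=\emptyset$, and both parts of the theorem are trivial. So let $X$ be a presentation complex of Euler characteristic zero. Its finite covers are homotopy equivalent to complexes of the same kind. Passing to one, assume that $G$ is residually $\mathfrak P$.

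Let $\chi\in\mathcal N^1(G)$ and choose a generator $t$ with $\chi(t)\ne0$. The circle $S^1_t$ is acyclic with Novikov coefficients, and the chain complex of $(X,S_t^1)$ is a square matrix $A$. Each $A_Q$ is surjective over $\mathbb Z((\Gamma))$, so $\Delta_Q$ is monic. Apply Proposition 6.1. ∎

### Proof of Theorem C(2)

Suppose $\pm\chi\in\mathcal N^1(G)$, and let $X$ be a presentation complex of $G$ of Euler characteristic zero. Let $G'$ be a normal subgroup of finite index, with cover $X'$. Let $G^\flat$ be the largest residually $\mathfrak P$ quotient of $G'$.

The argument just given shows that $X'$ is acyclic over $\mathbb Z\langle G^\flat\rangle_{\pm\chi}$. By openness, the same holds for $\pm\psi$, for some nonzero rational character $\psi$ of $G$. Scale $\psi$ so that $\psi(G')=\mathbb Z$, and put
$$L=\ker\psi,\qquad L'=L\cap G'.$$
After a Tietze move, the presentation of $G'$ has a generator $t$ with $\psi(t)=1$. Let $A$ be the matrix of $(X',S^1_t)$.

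Let $N\le L'$ be normal in $G'$, with $\bar G=G'/N$ a quotient of $G^\flat$. Put $\bar L=L'/N$, and let $M$ be the cokernel of $A$ over $\mathbb Z\bar G$. The matrix $A$ has inverses $A_\pm^{-1}$ over the two Novikov rings of $\bar G$. Truncating by $\psi$, define the $\bar L$-linear map
$$r(y)=(yA_+^{-1})_{<0}+(yA_-^{-1})_{\ge0},\qquad y\in\mathbb Z\bar G^n.$$
Then $r(xA)=x$. Also
$$y-r(y)A=(yA_+^{-1}-yA_-^{-1})_{\ge0}\,A=(yA_-^{-1}-yA_+^{-1})_{<0}\,A,$$
so this element is supported in a bounded range of $\psi$-levels that does not depend on $y$. Hence $A$ is injective, and $M$ is a finitely generated projective $\mathbb Z\bar L$-module.

Let $X_N$ be the cover with group $N$, and let $I$ denote augmentation ideals. The exact sequence of the pair gives $H_2(X_N)=0$ and
$$0\to H_1(N)\to M\to I_{\bar L}\to0,\qquad M=\mathbb Z\bar L\otimes_{L'}I_{L'}.\tag{4}$$

Taking $N=L'$ shows that $H_1(L')$ is finitely generated. So all nilpotent quotients of $L'$ are finitely generated. We may therefore take $N$ to be the intersection of the kernels of all maps from $L'$ to torsion-free nilpotent groups. This subgroup is normal in $G$.

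Over $\mathbb Q$ we have $N\subset1+I_{L'}^k$ for all $k$. So the surjection in (4) induces isomorphisms
$$M_{\mathbb Q}/I^kM_{\mathbb Q}=I_{L'}/I_{L'}^{k+1}\cong I_{\bar L}/I_{\bar L}^{k+1}.$$
Since $\bar L$ is residually torsion-free nilpotent, $\bigcap_kI^k=0$ in $\mathbb Q\bar L$ [Je]. As $M$ is projective, it follows that $M\to I_{\bar L}$ is injective.

Thus $X_N$ is acyclic, and $I_{\bar L}$ is finitely generated and projective. By Stallings [Sta], finitely generated groups of cohomological dimension at most one are free, and so are finitely generated torsion-free virtually free groups. Hence $\bar L$ is free of finite rank. Its finite extension $L/N$ acts freely on the acyclic 2-complex $X_N$. So $L/N$ is torsion-free, and therefore free of finite rank.

Now $G/N$ is free-by-cyclic, and hence residually solvable, while $N$ is perfect. Therefore $N$ is the intersection of the derived series of $G$, which does not depend on $G'$. So $N$ lies in every $G'$, and residual finiteness gives $N=1$. Thus $G\cong F_r\rtimes\mathbb Z$, and part (1) applies.

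For the last assertion, suppose that every $H_1(G'\cap\ker\chi)$ is finitely generated over $\mathbb Z$. Each is then killed by a polynomial with lowest coefficient one, and by one with highest coefficient one. So $\pm\chi\in\mathcal N^1(G)$. Hence $\pm\chi\in\Sigma^1(G,\mathbb Z)$, and $\ker\chi$ is finitely generated [BNS]. The converse is clear. ∎

## 7. The hypotheses are needed

Let $B=\langle a,t\mid a^{a^t}=a^2\rangle$. Its commutator subgroup is perfect, is not finitely generated, and lies in every subgroup of finite index [Ba]. So Theorem C(2) fails without residual finiteness.

By the Rips construction of Haglund and Wise [HW], there is a finite 2-complex $X$ with virtually special group $G$ that maps onto $B$ with finitely generated kernel $S$. The kernel of $\chi\colon G\to B\to\mathbb Z$ is not finitely generated, so $\{\pm\chi\}\not\subseteq\Sigma^1(X,\mathbb Z)$.

For $G'$ of finite index, $(G'\cap\ker\chi)/(G'\cap S)$ is perfect. So in the maximal metabelian quotient of $G'$, the kernel of $\chi$ is the image of $G'\cap S$, and is finitely generated. First homology with rank one coefficients depends only on that quotient. Hence $\pm\chi\in\mathcal T^1(X,\mathbb Z)$.

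Thus Theorem A fails for $q=1$ and $\dim X=2$ without the Euler characteristic condition, and Theorem C fails without the deficiency condition.
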